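\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\half}{\tfrac12}
\newcommand{\Span}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\title{Special isothermic surfaces and their mirror images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterise the special isothermic surfaces of every type $d$, in
every codimension, by their Darboux transforms. In a curved
space-form they are, locally, the isothermic surfaces whose mirror
image is reached by $2d$ Darboux transforms. The number $2d$ is
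optimal and no genericity is assumed. We give Euclidean and M\"obius
invariant versions, and show that the classical Darboux--Bianchi
equation implies type $3$ but not type $2$.
\end{abstract}
\maketitle

\section*{Introduction}

While studying deformations of quadrics, Darboux \cite{Dar99} and
Bianchi \cite{Bia05} came upon a class of isothermic surfaces which
they called special. Burstall--Santos \cite{BurSan12}, developing an
idea of Burstall and Calderbank, placed this class in a hierarchy. An
isothermic surface $\Lambda$ in $S^n$ carries a pencil of flat
connections $\nabla^t$, and it is \emph{special of type $d$} when
\[
\nabla^tp(t)=0
\]
has a solution $p(t)=p_0+\dots+p_dt^d$. The constant vector $p_0=w$
selects a space-form $E(w)$. In codimension one, type $1$ means
constant mean curvature, and type $2$ agrees with the classical
notion where $H_uH_v\neq0$.

This definition is analytic, and geometric descriptions have been
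confined to small $d$. Darboux recognised special surfaces in $\R^3$
by a pair of Darboux transforms with the same circle-planes. In
\cite[Theorems 4.1 and 4.2]{BurSan12} this becomes a criterion for
types $2$ and $1$ in any codimension. It requires real transforms
with distinct parameters and, for type $2$, sphere-planes containing
no principal direction. Discrete analogues are in \cite{BHRS}.
Hertrich-Jeromin--Pedit \cite{HerPed97} showed that a surface in
$\R^3$ has non-zero constant mean curvature precisely when a
Christoffel transform of it is also a Darboux transform. For general
$d$ there are criteria by differential equations \cite{BurSan14}. The
sphere-plane test does not carry over: it asks that $d+1$ sections of
a bundle of rank $3$ be dependent, which is no condition once
$d\geq3$.

We give a characterisation by Darboux transforms that holds for all
$d$ and $n$, with no hypothesis on principal directions or on the
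roots of $(p(t),p(t))$. For non-null $w$, let $\rho_w$ be the
reflection in $w^\perp$. Our main result, Theorem~\ref{th:mirror}, is
that, locally,
\begin{quote}
\emph{$\Lambda$ is special of type $d$ with $p_0=w$ if and only if
its mirror image $\rho_w\Lambda$ is obtained from it by at most $2d$
Darboux transforms.}
\end{quote}
The least number of transforms is exactly twice the least degree. In
Euclidean space, when $(p_0,p_1)\neq0$, a Christoffel transform
replaces the mirror image and the number is $2d-1$
(Theorem~\ref{th:euclid}). The theorem of Hertrich-Jeromin--Pedit is
the case $d=1$, $n=3$. More generally, $\Lambda$ is special of type
$d$ exactly when some chain of at most $2d$ Darboux or Christoffel
transforms returns to a M\"obius image of $\Lambda$ and reverses the
orientation of the normal bundle (Theorem~\ref{th:reversing}). As in
Darboux's theorem, the intermediate surfaces may be complex.

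The method is to lift each transform to a linear polynomial in a
Clifford algebra. The product of these around a closed chain is
parallel, and its vector part solves $\nabla^tp=0$. In the other
direction, $p(t)$ is itself an element of the Clifford algebra, and
we factorise it. That closed chains of transforms detect finite type
is familiar from the dressing chains of Veselov--Shabat
\cite{VesSha93}. Closest to our work are the papers of Hoffmann,
Sageman-Furnas, Steinmeier and Szewieczek \cite{HSS24,HSS25}, who use
polynomial factorisation to study discrete curves that return to a
congruent copy after several B\"acklund transforms. Li, Schr\"ocker
and Siegele \cite{LSS23} factorise spinor polynomials by means of
annihilating null vectors, as we do. The additional difficulty here
is that every factor must come from an actual transform of the
surface. We overcome it by taking $p$ of least degree and factorising
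from both ends.

Section~\ref{sec:chains} passes from chains to polynomials and
section~\ref{sec:factor} passes back. Section~\ref{sec:char} contains
the characterisations, and determines what remains true without the
condition on orientation. In section~\ref{sec:DB} we settle the case
$H_uH_v=0$ of the Darboux--Bianchi equation, which was left aside in
\cite{BurSan12}.

\section{Preliminaries}

\subsection{Isothermic and special isothermic surfaces}

Let $n\geq3$ and view $S^n$ as the projectivised light-cone of
$\R^{n+1,1}$. For $w\neq0$, the null vectors $x$ with $(x,w)=-1$ form
a space-form $E(w)$ of curvature $-(w,w)$. Extend the inner product
bilinearly to $V=\R^{n+1,1}\otimes\C$, and let bivectors act by
$(x\wedge y)(z)=(x,z)y-(y,z)x$. Let $\Sigma$ be a simply connected
domain with coordinates $u,v$.

\begin{definition}
An \emph{isothermic surface} is a line bundle $\Lambda=\Span F$,
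where $F:\Sigma\to V$ is smooth and
\[
(F,F)=0,\qquad(\D F,\D F)=\D u^2+\D v^2,\qquad F\wedge F_{uv}=0.
\]
\end{definition}

The real examples are the isothermic surfaces of $S^n$ in conformal
curvature line coordinates. The last equation says that
\[
\eta=F\wedge(-F_u\D u+F_v\D v)
\]
is closed, so that the connections $\nabla^t=\D+t\eta$ are flat. The
form $\eta$ determines $\Lambda$, and $\Lambda$ determines $F$ up to
sign. The kernel of $\eta$ is the orthogonal complement of
$\Lambda^{(1)}=\Span{F,F_u,F_v}$.

A \emph{conserved quantity} is a non-zero $V$-valued polynomial
$p=\sum p_jt^j$ with $\nabla^tp=0$. A \emph{polynomial Killing field}
is the same with values in $\bigwedge^2V$. A real surface is
\emph{special of type $d$} if it has a conserved quantity of degree
$d$ or, equivalently, of degree at most $d$. Taking real or imaginary
parts, we may suppose this to be real.

For any conserved quantity, $p_0$ and $(p,p)$ are constant on
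$\Sigma$ and the top coefficient lies in $\ker\eta$. When $\Lambda$
and $p$ are real, the top coefficient is orthogonal to the central
sphere congruence and so is space-like
\cite[Proposition~2.2]{BurSan12}.

A parallel section that vanishes at one point vanishes everywhere. We
may therefore divide a parallel polynomial by a scalar polynomial to
make it \emph{primitive}, that is, non-zero for every $t\in\C$.

Darboux transforms acquire singularities, so our results are local.
Throughout, \emph{locally} means on a neighbourhood of each point of
a dense open subset of $\Sigma$.

\subsection{The Clifford algebra}

Let $\Cl$ be the Clifford algebra of $V$, with $xy+yx=-(x,y)$ and
reversal $a\mapsto a^*$. We identify it with $\bigwedge V$ so that,
for $x\in V$,
\begin{equation}\label{eq:prod}
xa=x\wedge a-\half\iota_xa,\qquad ax=\pm(x\wedge a+\half\iota_xa),
\end{equation}
with the upper sign for even $a$ and the lower for odd $a$. Bivectors
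act on $\Cl$ by commutators. This extends their action on $V$ and
preserves the grading of $\bigwedge V$.

The \emph{Clifford group} consists of the non-zero multiples of
products of non-null vectors. An element $\tau$ of it \emph{covers}
the orthogonal map $x\mapsto\pm\tau x\tau^{-1}$ of determinant
$\pm1$, with signs as before. Every orthogonal map arises so, and a
non-null $w$ covers $\rho_w$.

\begin{definition}
An \emph{intertwiner} from $\Lambda$ to $\Lambda'$ is a $\Cl$-valued
polynomial $\Psi(t)$ on $\Sigma$ which lies in the Clifford group for
all but finitely many $t$ and satisfies
\begin{equation}\label{eq:int}
\D\Psi+t(\eta'\Psi-\Psi\eta)=0.
\end{equation}
\end{definition}

Intertwiners can be composed, and $\Psi^*$ is an intertwiner from
$\Lambda'$ to $\Lambda$. The \emph{norm}
$\nu_\Psi=\Psi^*\Psi=\Psi\Psi^*$ is a scalar polynomial with constant
coefficients. An intertwiner independent of $t$ is constant and
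covers a map $T$ with $T\Lambda=\Lambda'$.

\subsection{Darboux and Christoffel transforms}

We recall these in Clifford form (compare \cite{Bur06,BHRS}). Let
$m\in\C$ and let $G$ be a null $\nabla^m$-parallel section for which
$\phi=(F,G)$ has no zeros.

\subsubsection{Darboux transforms}
For $m\neq0$, the \emph{Darboux transform} $\hat\Lambda$ is spanned
by $\hat F=G/(m\phi)$. We have $(F,\hat F)=1/m$, and $\nabla^mG=0$
becomes
\[
(\hat F-F)_u=-\frac{\phi_u}{\phi}(\hat F+F),\qquad
(\hat F+F)_v=-\frac{\phi_v}{\phi}(\hat F-F).
\]
These equations are unchanged when we exchange $F$ with $\hat F$ and
invert $\phi$. They give $(\D\hat F,\D\hat F)=\D u^2+\D v^2$ and
$\D(\hat FF)=\eta-\hat\eta$. Hence $\hat\Lambda$ is isothermic and
\[
\gamma=1+t\hat FF
\]
is an intertwiner from $\Lambda$ to $\hat\Lambda$ of norm $1-t/m$. It
covers the map with eigenvalues $1-t/m$ on $\hat\Lambda$, the
reciprocal on $\Lambda$, and $1$ on $(\Lambda\oplus\hat\Lambda)^\perp$.

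\subsubsection{Christoffel transforms}
For $m=0$, $G$ is constant. Choose a null vector $o$ with $(o,G)=-1$
and write $-F/\phi=o+f+\half(f,f)G$, where $f\perp o,G$. For a
constant $\kappa\neq0$, integrate the closed form in
\begin{equation}\label{eq:chr}
\kappa\,\D f^c=\phi^2(-f_u\D u+f_v\D v)
\end{equation}
to get $f^c\perp o,G$. The \emph{Christoffel transform} $\hat\Lambda$
is spanned by $\hat F=\kappa\phi^{-1}(o+f^c+\half(f^c,f^c)G)$. Put
\[
\gamma=(1+f^cG)(G+\kappa to)(1-fG).
\]
In the gauges $1+fG$ and $1+f^cG$, the two pencils are
$\D+\D f\,G+\kappa t\,o\,\D f^c$ and $\D+\D f^c\,G+\kappa t\,o\,\D f$,
and $G+\kappa to$ carries the first to the second. Thus $\gamma$ is
an intertwiner, with norm $\kappa t$ and $\gamma(0)=G$.

In either case we call $\gamma$ a \emph{link along $G$ with parameter
$m$}. The formulae show:
\begin{itemize}
\item[(L1)] $\nu_\gamma$ has degree $1$ and root $m$, and
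$\gamma^*(m)\in G\,\Cl$;
\item[(L2)] the coefficient of $t$ in $\gamma$ lies in
$\hat F\,\Cl\cap\Cl\,F$;
\item[(L3)] $\gamma^*$ is a link from $\hat\Lambda$ to $\Lambda$ and,
if $\tau$ is constant and covers $T$, then $\tau\gamma\tau^{-1}$ is,
up to sign, a link from $T\Lambda$ to $T\hat\Lambda$. Both have
parameter $m$.
\end{itemize}

\section{Closed chains of transforms}\label{sec:chains}

\subsection{Monodromy}

A \emph{chain of length $\ell$} is a sequence of isothermic surfaces
$\Lambda=\Lambda_0,\dots,\Lambda_\ell$ joined by links
$\gamma_1,\dots,\gamma_\ell$. Its \emph{transport} is
$\gamma=\gamma_\ell\cdots\gamma_1$, whose norm has degree $\ell$.

\begin{lemma}\label{lem:deg}
\begin{enumerate}
\item $\deg\gamma\leq\lceil\ell/2\rceil$. For odd $\ell$, the
coefficient of $t^{(\ell+1)/2}$ lies in $F_\ell\Cl\cap\Cl F$.
\item If $Q$ is a conserved quantity of $\Lambda_\ell$, then
$\gamma^*Q\gamma$ is a conserved quantity of $\Lambda$ of degree at
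most $\deg Q+\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (L2) and $F_j^2=0$, the $t$-coefficients of consecutive links have
product zero. This gives (1). For (2) it suffices to take $\ell=1$.
If $Q$ has degree $j$, the coefficient of $t^{j+2}$ in
$\gamma^*Q\gamma$ has the factor $F_1Q_jF_1$, which vanishes because
$Q_j\perp F_1$.
\end{proof}

\begin{definition}
A chain is \emph{closed} by $T\in\mathrm O(V)$ if
$T\Lambda_\ell=\Lambda$. If $\tau$ covers $T$, the intertwiner
$\Psi=\tau\gamma$ from $\Lambda$ to itself is a \emph{monodromy} of
the chain.
\end{definition}

\begin{proposition}\label{prop:vector}
Let $\Lambda$ be real, with a closed chain of length $\ell$ whose
monodromy has $\Psi(0)=w\in\R^{n+1,1}\setminus\{0\}$. Then the real
part $p$ of the vector component of $\Psi$ is a conserved quantity
with $p_0=w$ and $\deg p\leq\ell/2$.
\end{proposition}
\begin{proof}
With $\eta'=\eta$, each graded component of $\Psi$ satisfies
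\eqref{eq:int}. So $p$ is conserved, and Lemma~\ref{lem:deg} bounds
its degree when $\ell$ is even. For odd $\ell$, the coefficient $a$
of $t^{(\ell+1)/2}$ in $\Psi$ has $Fa=aF=0$, whence $F\wedge a=0$ by
\eqref{eq:prod}. The corresponding coefficient of $p$ is then a
multiple of $F$. It is not space-like, so it is zero.
\end{proof}

\subsection{Reversing chains}

Consider a closed chain of even length $2d$, and let $R(t)$ be the
rational family of orthogonal maps covered by $\Psi(t)$. It commutes
with $\nabla^t$. Since $\deg\Psi\leq d$ and $\deg\nu_\Psi=2d$, the
coefficient $\Psi_d$ is invertible and $R$ is regular at $t=\infty$.
The top term of \eqref{eq:int} says that $R(\infty)$ fixes
$F\wedge F_u$ and $F\wedge F_v$. It therefore acts by one and the
same sign on $\Lambda$ and on $\Lambda^{(1)}/\Lambda$. We
\emph{normalise} the chain, replacing $T$ by $-T$ if need be, so that
this sign is $+1$.

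Thus $R(\infty)$ is a M\"obius transformation at each point which
fixes that point of the surface and its tangent vectors. It acts on
the normal space $(\Lambda^{(1)})^\perp/\Lambda$ with determinant
$\det R$.

\begin{definition}
A normalised closed chain of even length is \emph{reversing} if
$\det R=-1$, and \emph{trivial} if $R=1$.
\end{definition}

\begin{remark}
Suppose that $T$ is real and that the links are real Darboux links
with parameters $m_j$. For large $t$, each link covers a map of
determinant $1$ which reverses time orientation just when $m_j>0$. So
the normalised $T$ reverses time orientation just when $\prod m_j<0$.
Let $\epsilon=\pm1$ according as $T$ preserves or reverses the
orientation of $S^n$. Then the chain is reversing if and only if
$\epsilon\,(\operatorname{sgn}\prod m_j)^n=-1$. For even $n$, this
says simply that $T$ reverses orientation.
\end{remark}

\begin{lemma}\label{lem:eigen}
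Let $\Lambda$ be real, with a normalised closed chain of even length.
If, at each point, $Ry=-y$ has a non-zero solution $y\in V[t]$ of
degree at most $j$, then $\Lambda$ is locally special of type $j$.
\end{lemma}
\begin{proof}
Locally, the solutions of degree at most $j$ form a non-zero vector
bundle $\mathcal U$ of finite rank. The map $R(\infty)$ is orthogonal
and is unipotent on $\Lambda^{(1)}$, so its $(-1)$-eigenspace lies in
$(\Lambda^{(1)})^\perp=\ker\eta$. The top coefficient of any solution
is in this eigenspace. Hence $\D+t\eta$ does not raise the degree of
sections of $\mathcal U$. As it commutes with $R$, it is a flat
connection on $\mathcal U$. Any non-zero parallel section is a
conserved quantity.
\end{proof}

\begin{proposition}\label{prop:rev}
A real isothermic surface with a reversing closed chain of length
$2d$ is locally special of type $d$.
\end{proposition}
\begin{proof}
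The monodromy is odd, so $R(x)\Psi=-\Psi x$ for $x\in V$. By
\eqref{eq:prod},
\[
(Rx-x)\wedge\Psi=\half\iota_{Rx+x}\Psi.
\]
Fix a point and let $\psi$ be the non-zero component of $\Psi$ of
lowest grade $r\geq1$. The part of grade $r-1$ in this identity gives
$\iota_{Rx+x}\psi=0$. Contract $\psi$ with $r-1$ suitable constant
vectors to get a non-zero $y\in V[t]$ of degree at most $d$. Then $y$
is orthogonal to the image of $R+1$, so $Ry=-y$, and
Lemma~\ref{lem:eigen} applies.
\end{proof}

\section{Factorisation of conserved quantities}\label{sec:factor}

Our first lemma splits a link off an intertwiner.

\begin{lemma}\label{lem:div}
Let $\Psi$ be a primitive intertwiner from $\Lambda$ to $\Lambda'$
and $m$ a root of $\nu_\Psi$. There is a non-zero null
$\nabla^m$-parallel section $G$ with $\Psi(m)G=0$, which can be taken
real if the data are real. If $G$ is any such section, $(F,G)$ has no
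zeros and $\gamma$ is a link along $G$, then $\Psi=\Psi'\gamma$ for a
primitive intertwiner $\Psi'$ from $\hat\Lambda$ to $\Lambda'$.
\end{lemma}
\begin{proof}
Work at one point, and let $\Psi$ cover $R$. Suppose that $R$ is
regular at $m$ and let $\tau$ cover $R(m)$. Then $\tau^{-1}\Psi(m)$
is even and commutes with $V$, so it is a scalar, non-zero by
primitivity. This contradicts $\nu_\Psi(m)=0$.

So $R$ has a pole at $m$, as does its adjoint $R^{-1}$. Let $G\neq0$
be in the image of the leading Laurent coefficient of $R^{-1}$. From
$\Psi R^{-1}(y)=\pm y\Psi$ we get $\Psi(m)G=0$. Then $\Psi(m)G^2=0$,
so $G$ is null. Extend $G$ by $\nabla^m$-parallel transport. The
product $\Psi(m)G$ solves \eqref{eq:int} with $t=m$, and so vanishes
everywhere.

By (L1), $\Psi\gamma^*$ vanishes at $m$. Thus
$\Psi'=\Psi\gamma^*/\nu_\gamma$ is a polynomial. It is an intertwiner
with $\Psi'\gamma=\Psi$, and is primitive because $\Psi$ is.
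\end{proof}

No link is available if $(F,G)$ vanishes identically. When $\Psi$
comes from a conserved quantity, this has a strong consequence.

\begin{lemma}\label{lem:obs}
Let $p$ be a conserved quantity of $\Lambda$ with $p=X\gamma$, where
$X$ is a polynomial and $\gamma$ is the transport of a chain of
length $i$ starting at $\Lambda$. Let $G\neq0$ be parallel for
$\D+m\eta_i$, with $X(m)G=0$ and $(F_i,G)\equiv0$. Then $\Lambda$ has
a primitive conserved quantity $Q$ of degree at most $i$ such that
$p\wedge Q$ is divisible by a factor $\mu$ of $(t-m)\nu_\gamma$ with
$\deg\mu>\deg Q$.
\end{lemma}
\begin{proof}
Differentiating $(F_i,G)=0$ gives $(\D F_i,G)=0$. So $\eta_i(G)=0$,
and $G$ is a conserved quantity of $\Lambda_i$ of degree $0$. By
Lemma~\ref{lem:deg}, $P=\gamma^*G\gamma$ is a conserved quantity of
$\Lambda$ of degree at most $i$. Now $pP=\nu_\gamma XG\gamma$, so
$p\wedge P$ is divisible by $(t-m)\nu_\gamma$, which has degree
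$i+1$. Write $P=\sigma Q$ with $\sigma$ scalar and $Q$ primitive. Let
$\mu$ be the quotient of $(t-m)\nu_\gamma$ by its greatest common
divisor with $\sigma$. Then $\mu$ divides $p\wedge Q$ and
$\deg\mu\geq i+1-\deg\sigma>\deg Q$.
\end{proof}

Note that at a root $m'$ of $\mu$ we have $p(m')=aQ(m')$. Here $a$ is
constant, since both sections are $\nabla^{m'}$-parallel.

\begin{theorem}\label{th:factor}
Let $\Lambda$ be real and $w\in\R^{n+1,1}\setminus\{0\}$. Let $p$ be
a real conserved quantity of degree $d$ with $p_0=w$, and suppose
that no open subset of $\Sigma$ carries one of lower degree with the
same constant term. Then, locally, $p$ is the monodromy of a closed
chain of length $2d$. The parameters of the chain are the roots of
$(p,p)$, with multiplicity and in any prescribed order. If the roots
are real, the chain can be taken real.
\end{theorem}
\begin{proof}
By taking real parts, we see that $p$ is minimal among complex
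conserved quantities too. In particular it is primitive, for
otherwise we could divide it by some $1-t/m$. As $p_d$ is space-like,
$p$ is an intertwiner from $\Lambda$ to itself whose norm
$-\half(p,p)$ has degree $2d$.

The situation of Lemma~\ref{lem:obs} with $i<d$ cannot arise on any
open set. Indeed, let $m'$ be a root of $\mu$ and $p(m')=aQ(m')$.
According as $m'$ is zero or not,
\[
aQ\qquad\text{or}\qquad\frac{p-atQ/m'}{1-t/m'}
\]
would be a conserved quantity with constant term $w$ and degree less
than $d$.

We may therefore apply Lemma~\ref{lem:div} $d$ times, using any $d$
of the roots and shrinking $\Sigma$ at each step to avoid the zeros
of $(F_i,G)$. This gives a chain from $\Lambda$ to a surface
$\Lambda_d$, with transport $\gamma$, and a factorisation $p=X\gamma$.

Now $X^*$ is a primitive intertwiner which again starts at $\Lambda$.
Apply Lemma~\ref{lem:div} to it $d$ times, using the remaining roots.
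Before each step we have $X^*=Y\gamma'$, with $\gamma'$ the transport
of a chain of length less than $d$. Then $p=p^*=(\gamma^*Y)\gamma'$,
so the second paragraph shows that the step can be taken. We end with
a chain from $\Lambda$ to $\Lambda'_d$, with transport $\gamma'$, and
an intertwiner $\tau$ from $\Lambda_d$ to $\Lambda_d'$ such that
\begin{equation}\label{eq:tau}
p=\gamma'^*\tau\gamma,\qquad
\nu_{\gamma'}\nu_\gamma\,\tau=\gamma'p\gamma^*.
\end{equation}

By Lemma~\ref{lem:deg}, $\gamma'p\gamma^*$ has degree at most $2d$.
This is immediate for even $d$. For odd $d$, the coefficient of
$t^{2d+1}$ has the factor $Fp_dF=0$. Since $\nu_{\gamma'}\nu_\gamma$
has degree $2d$, $\tau$ is independent of $t$. So it is constant and
covers some $T$ with $T\Lambda_d=\Lambda'_d$.

By (L3), $\tau^{-1}\gamma'^*\tau$ is, up to sign, the transport of a
chain from $\Lambda_d$ to $T^{-1}\Lambda$. Appending this to the
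first chain gives a closed chain with monodromy
$\tau(\tau^{-1}\gamma'^*\tau)\gamma=p$. If the roots are real, every
choice above can be made real.
\end{proof}

The minimality hypothesis costs nothing locally. In any open set
carrying a conserved quantity with $p_0=w$, choose one whose degree
is least among all those defined on open subsets.

\section{Characterisation of special isothermic surfaces}
\label{sec:char}

From now on $\Lambda$ is real. Its transforms may be complex.

\subsection{Mirror images and Christoffel transforms}

\begin{theorem}\label{th:mirror}
Let $\Lambda$ be an isothermic surface in $S^n$, let
$w\in\R^{n+1,1}$ be non-null and let $d\geq0$. Locally, the following
are equivalent:
\begin{enumerate}
\item $\Lambda$ has a conserved quantity of degree at most $d$ with
$p_0=w$;
\item $\rho_w\Lambda$ is obtained from $\Lambda$ by at most $2d$
successive Darboux transforms;
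\item the same holds with at most $2d+1$ Darboux transforms.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1) and apply Theorem~\ref{th:factor} to a conserved quantity
of least degree. Zero is not a root of $(p,p)$, so all links are
Darboux links and take the value $1$ at $t=0$. Hence $\tau=p(0)=w$
and the chain ends at $\rho_w\Lambda$. This gives (2), which implies
(3). A chain as in (3) is closed by $\rho_w$ and has a monodromy with
$\Psi(0)=w$, so Proposition~\ref{prop:vector} gives (1).
\end{proof}

For instance, when $w$ is time-like, $\rho_w$ is the antipodal map of
the sphere $E(w)$. A minimal surface $f$ in $S^3$ with unit normal
$N$ has the chain $f,N,-f$.

\begin{theorem}\label{th:euclid}
Let $\Lambda$ be an isothermic surface in $\R^n=E(w)$, with $w$ null,
and let $d\geq1$. Locally, the following are equivalent:
\begin{enumerate}
\item $\Lambda$ has a conserved quantity of degree at most $d$ with
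$p_0=w$ and $(p_0,p_1)\neq0$;
\item some real Christoffel transform of $\Lambda$ along $w$ is
obtained from $\Lambda$ by at most $2d-1$ successive Darboux
transforms.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (2). Let $\gamma$ be the transport of the Darboux chain and
$\gamma^c$ the Christoffel link. Then $\Psi=(\gamma^c)^*\gamma$ is
the monodromy of a closed chain of length at most $2d$, with
$\Psi(0)=w$. Take $p$ from Proposition~\ref{prop:vector}. The scalar
part of the $t$-coefficient of $\Psi^*\Psi=\kappa t+O(t^2)$ gives
$(w,p_1)=-\kappa\neq0$.

For the converse, call a conserved quantity \emph{good} if $p_0=w$
and $(w,p_1)\neq0$. If a complex $p$ is good, so is one of
$\operatorname{Re}p$ and $\operatorname{Re}p+\operatorname{Im}p$. We
may thus take a real good $p$ whose degree, which we rename $d$, is
least among good quantities on open subsets. Division by a scalar
polynomial with constant term $1$ changes neither $p_0$ nor
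$(w,p_1)$. So $p$ is primitive. Also, $0$ is a simple root of
$(p,p)$.

We check that the proof of Theorem~\ref{th:factor} is still
unobstructed. Suppose that it produces $Q$ and $\mu$ as in
Lemma~\ref{lem:obs}, so that $\deg Q<d$ and $\mu$ divides $(p,p)$.
The vector $w$ is not space-like, so it is not a conserved quantity.
This excludes $\mu=t$, and so $\mu$ has a root $m\neq0$, where
$p(m)=aQ(m)$. If $(w,Q_0)=0$, or if $\deg Q\leq d-2$, then
\[
\frac{p-atQ/m}{1-t/m},\qquad\text{respectively}\qquad
\frac{p-at^2Q/m^2}{1-t/m},
\]
is good and has degree less than $d$, a contradiction.

In the remaining case, $(w,Q_0)\neq0$ and $\deg\mu\geq d$. Moreover
$\mu(0)\neq0$, because $w\wedge Q_0\neq0$. Choose $b\in\C$ so that
$Z=p-btQ$ has $(w,Z_1)=0$. Let $\sigma$ be the greatest common
divisor of $Z$ and $\mu$, with $\sigma(0)=1$, and put $Z'=Z/\sigma$.
If $\mu/\sigma$ were constant, we would have $Z'=w$, which is
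impossible. So $\mu/\sigma$ has a root $m$. There $Z'$ is non-zero
and $Z'\wedge Q$ vanishes, so $Z'(m)=aQ(m)$ with $a\neq0$. Then
$(Z'-atQ/m)/(1-t/m)$ is good and has degree less than $d$, again a
contradiction.

It remains to identify the chain. Put $\kappa=-(w,p_1)$ and write
$p_1\equiv\kappa(o+f^c)$ modulo $w$, with $o$ real and
$f^c\perp o,w$. The equation $\D p_1=-\eta(w)$ gives \eqref{eq:chr},
so $f^c$ is a real Christoffel transform. Its link is
$\gamma^c=w+tc$, where $cw=\kappa(o+f^c)w=p_1w$. Hence
\[
\gamma^cp=t(p_1w+wp_1)+O(t^2)=\kappa t+O(t^2).
\]
Run the proof of Theorem~\ref{th:factor} with non-zero roots for the
first chain. Then $X^*(0)=w$, so we may take $\gamma^c$ as the first
link of the second chain. All other links are Darboux links, and the
$t$-coefficient of the second equation in \eqref{eq:tau} gives
$\tau=1$. So $\Lambda_d=\Lambda'_d$, and this surface is $d$ Darboux
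transforms from $\Lambda$ and $d-1$ from the Christoffel transform.
\end{proof}

For a surface of type $2$ and class $(A,B,C,D)$ in $\R^3$, we have
$(p_0,p_1)=BC$. So, when $BC\neq0$, at most three Darboux transforms
take it to a Christoffel transform. Euclidean surfaces with
$(p_0,p_1)=0$, such as minimal surfaces, are covered by
Theorem~\ref{th:factor} and by the next result.

\subsection{Arbitrary closed chains}

\begin{theorem}\label{th:reversing}
Locally, an isothermic surface in $S^n$ is special of type $d$ if and
only if it has a reversing closed chain of length at most $2d$.
\end{theorem}
\begin{proof}
One direction is Proposition~\ref{prop:rev}. For the other, divide a
real conserved quantity by a power of $t$ so that its constant term
is non-zero. Theorem~\ref{th:factor} then gives a closed chain of
length at most $2d$ whose monodromy is a conserved quantity. For this
chain, $R(\infty)$ is the reflection in the top coefficient, which
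fixes $F$ and has determinant $-1$.
\end{proof}

If the chain need not be reversing, exactly one other possibility
appears.

\begin{theorem}\label{th:all}
Locally, an isothermic surface in $S^n$ has a non-trivial closed
chain of even length if and only if it is special or has a polynomial
Killing field.
\end{theorem}
\begin{proof}
Take a non-trivial chain. If $R^2\neq1$, then $\nu_\Psi(R-R^{-1})$ is
a polynomial Killing field. If $R^2=1$, then Lemma~\ref{lem:eigen}
applies to a non-zero column of $\nu_\Psi(R-1)$.

Conversely, by Theorem~\ref{th:reversing}, we may suppose that
$\Lambda$ is special on no open set and has a polynomial Killing
field $\xi$. Put $\beta=\xi/t^{1+\deg\xi}$ and let
$\mathcal E=\sum_r\beta^{\wedge r}/r!$ be its exterior exponential,
which is $\nabla^t$-parallel. We have
$\iota_x\mathcal E=\beta(x)\wedge\mathcal E$, so \eqref{eq:prod} gives
\[
\bigl(x+\half\beta(x)\bigr)\mathcal E
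=\mathcal E\bigl(x-\half\beta(x)\bigr).
\]
As $\mathcal E\to1$ when $t\to\infty$, it lies in the Clifford group
for all but finitely many $t$, and covers
$(1+\half\beta)(1-\half\beta)^{-1}\neq1$. A scalar rational multiple
of $\mathcal E$ is thus a primitive intertwiner $\Psi$, monic of some
degree $j$, with norm of degree $2j$.

Apply Lemma~\ref{lem:div} $2j$ times. If some $(F_i,G)$ vanished on
an open set, $G$ would be a conserved quantity of $\Lambda_i$ there,
and $\Lambda$ would be special by Lemma~\ref{lem:deg}. So, locally,
$\Psi=\tau\gamma$ with $\gamma$ the transport of a chain of length
$2j$. Since $\nu_\gamma\tau=\Psi\gamma^*$ has degree at most $2j$,
$\tau$ is constant. The chain is therefore closed, with $R(\infty)=1$
and $R\neq1$.
\end{proof}

\begin{example}
Let $f(u,v)$ be the cylinder in $\R^3=E(w)$ over a unit speed plane
curve of curvature $k(u)$, and $F=o+f+\half(f,f)w$. For
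$\lambda\neq0$, the section $e^{-2v/\lambda}F(u,v+\lambda)$ is
$\nabla^m$-parallel with $m=-2/\lambda^2$. So translations along the
rulings are Darboux transforms, and there are non-trivial closed
chains of every positive even length. All these transforms have the
same circle-planes, spanned by the ruling and the normal.

Suppose that $p$ is a real conserved quantity of degree $d$. Let $N$
be the unit normal of $F$ in $E(w)$, and put $\phi=(p,F)$ and
$\chi=(p,N)$. From $F_{uu}=kN+w$, $N_u=-kF_u$ and
$p_u=t(\phi F_u-\phi_uF)$, we find that, along a line of constant $v$,
\[
\phi_{uu}=2t\phi+k\chi+\epsilon,\qquad\chi_u=-k\phi_u,
\]
where $\epsilon=(p,w)-t\phi$ is independent of $u$. Now $\phi_d=0$
and $\chi_d$ is a non-zero constant, so
$k=-(2\phi_{d-1}+\epsilon_d)/\chi_d$. The coefficients of $\phi$ and
$\chi$ thus solve a polynomial system of ordinary differential
equations, and $k$ is real analytic.

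A cylinder with nowhere analytic curvature is therefore nowhere
special. So the word ``reversing'' cannot be removed from
Theorem~\ref{th:reversing}. Nor can the hypothesis on principal
directions be removed from the sphere-plane criterion of
\cite[Theorem~4.1]{BurSan12}.
\end{example}

\section{The Darboux--Bianchi condition}\label{sec:DB}

Let $n=3$ and, changing notation, let $F$ be the lift of $\Lambda$ to
$E(w)$, whose curvature is $K=-(w,w)$. Let $F$ have metric
$e^{2\theta}(\D u^2+\D v^2)$, unit normal $N$, principal curvatures
$k_1,k_2$ and mean curvature $H$. Put $L=e^{2\theta}(k_1-k_2)$ and
$M=-HL$. The classical special isothermic surfaces, of class
$(A,B,C,D)$, are defined by
\begin{equation}\label{eq:DB}
e^{2\theta}(H_u^2+H_v^2)+\tfrac14M^2+AM-2BH+CL+D+\tfrac14L^2K=0.
\end{equation}
By \cite[\S2]{BurSan12}, type $2$ implies \eqref{eq:DB}, and the
converse holds where $H_uH_v\neq0$. Here is what happens in general.

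\begin{theorem}
A surface satisfying \eqref{eq:DB} is locally special of type $3$,
with $p_0\in\Span w$. Locally, either it is of type $2$ or
$\theta,k_1,k_2$ depend on just one of $u,v$. There are surfaces in
$\R^3$ which satisfy \eqref{eq:DB} and are of type $2$ on no open
set, in any space-form.
\end{theorem}
\begin{proof}
Put $W_1=e^{-\theta}F_u$, $W_2=e^{-\theta}F_v$, $\alpha=-\half KL-C$,
$\delta=-\half M-A$ and
\[
p=Bw+t\bigl(\alpha F-e^\theta H_uW_1+e^\theta H_vW_2+\delta N
+\half Lw\bigr)+t^2(HF+N).
\]
As in the proof of \cite[Theorem~2.6]{BurSan12}, the Codazzi
equations give
\[
e^{2\theta}\D H=\half(L_u\D u-L_v\D v),\qquad
H_{uv}+\theta_uH_v+\theta_vH_u=0,
\]
and then $\nabla^tp=t(\omega_1W_1\D u+\omega_2W_2\D v)$, where
\begin{align*}
\omega_1&=-e^\theta(H_{uu}+\theta_uH_u-\theta_vH_v+k_1\delta-\alpha
-Be^{-2\theta}),\\
\omega_2&=e^\theta(H_{vv}-\theta_uH_u+\theta_vH_v-k_2\delta+\alpha
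-Be^{-2\theta}).
\end{align*}
Equation \eqref{eq:DB} holds for some $D$ exactly when the
$t^2$-coefficient of $(p,p)$ is constant, that is, when
$H_u\omega_1=H_v\omega_2=0$.

Where $H_uH_v\neq0$, $p$ is conserved. Where $H$ is constant,
$\half Lw+t(HF+N)$ is conserved. By symmetry, it remains to treat an
open set where $H_v\equiv0$ and $H_u\neq0$. There $\omega_1=0$, and
the Codazzi equations give $\theta_v=L_v=0$, so that $\theta,k_1,k_2$
depend on $u$ alone. Hence $\nabla^t_uW_2=0$ and, by flatness,
$b=\omega_2$ is constant. Put
\[
Y=\nabla^t_vW_2=-\theta_uW_1+e^\theta(k_2N+w-KF)-te^{-\theta}F.
\]
Then $(Y,Y)=c+2t$, with $c=\theta_u^2+e^{2\theta}(k_2^2+K)$. Flatness
gives $\nabla^t_uY=0$, so $c$ is constant, and direct differentiation
gives $\nabla^t_vY=-(c+2t)W_2$. Therefore
\[
P=(c+2t)p+btY
\]
is a conserved quantity of degree $3$ with $P_0=cBw$.

For the examples, take $K=A=C=0$ and $B=1$. Solve the ordinary
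differential equations
\[
\theta''=-e^{2\theta}k_1k_2,\qquad k_2'=\theta'(k_1-k_2),\qquad
\omega_1=0
\]
with $\theta=k_2=H'=0$ and $\theta'=k_1=1$ at $u=0$. The first two
are the Gauss--Codazzi equations, so we obtain a surface (of
revolution) which satisfies \eqref{eq:DB}. Here $c=1$ and $b=-1$. We
have $P_0=w$ and, at $u=0$, $(P,W_1)=t$. So $P$ is primitive.

Let $Q$ be a real conserved quantity on some open set. Then
$(P,P)Q-(P,Q)P$ is parallel and orthogonal to $P$. In codimension one
the top coefficients of real conserved quantities are space-like and
mutually proportional, so this polynomial vanishes. As $P$ is
primitive, $Q$ is a polynomial multiple of $P$, and $\deg Q\geq3$.
\end{proof}

\end{document}
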